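# The possible shapes of the Kolmogorov complexity spectrum of a time series

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which curves can be the Kolmogorov complexity spectrum of a long stationary ergodic time series. We first show that the spectrum converges almost surely, uniformly over all thresholds, to a deterministic function $K$. We then introduce a logarithmic variation $V(K)$ and prove that: (i) every limit spectrum has $V(K)\le 2^{7}$; (ii) every nonnegative left-continuous function that vanishes at infinity and has $V(K)\le 2^{-25}$ is exactly a limit spectrum. Finite logarithmic variation is therefore necessary and sufficient for such a curve to be a spectrum up to a constant factor. As applications we obtain the sharp condition on the heights of separated peaks, the sharp gap between the highest value and the value at the median, and nowhere differentiable spectra. The overall Kolmogorov complexity tends to zero for every unbounded series.

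**Keywords**: Kolmogorov complexity spectrum • Lempel–Ziv complexity • Entropy rate • Generalized variation • Time series

## 1. Introduction

The complexity of a measured signal is often estimated by converting it into a binary string and applying the Lempel–Ziv algorithm [2]. The outcome depends on the threshold used in the conversion. Mihailović, Mimić, Nikolić-Đorić and Arsenić [1] therefore proposed to use all thresholds. They called the resulting curve the Kolmogorov complexity spectrum, and derived from it the highest value (KLM) and the overall Kolmogorov complexity (KLO). Their evidence is numerical. It includes bell-shaped spectra for random signals and maxima at the median for stock returns. The spectrum has since been applied to river flow and to radiation measurements [3–5].

For one fixed threshold, the normalized Lempel–Ziv complexity of an ergodic source converges to the entropy rate [6,7]; a recent account is [8]. The closest work on the dependence on the threshold concerns particular systems. Bollt et al. [9] found that the topological entropy seen through a misplaced threshold of a chaotic map is a nonmonotone function resembling a devil's staircase. Steuer et al. [10] showed that partitions with equally frequent symbols can underestimate the entropy. For general series, the restriction known to us is the classical continuity bound (3) below. We know of no earlier description of the curves that can occur.

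The purpose of this paper is to give such a description. In Section 2 we identify the limits of the three measures of [1], by a fairly direct extension of the fixed-threshold theory. Section 3 contains the main result, Theorem 2, which characterizes the shapes of limit spectra. In Section 4 we apply it to several classes of time series. Concluding remarks are given in Section 5.

## 2. What does the Kolmogorov complexity spectrum measure?

### 2.1 The spectrum and its limit

The Lempel–Ziv algorithm cuts a binary word $y$ into phrases. Each phrase is the shortest prefix of the remainder that has no occurrence starting earlier in $y$; the last phrase may be incomplete. Let $c(y)$ be the number of phrases. We write $\log$ for the logarithm to base 2 and $h$ for the binary entropy function.

**Definition 1** [1]. *For a real series $X=(X_i)$ and a threshold $t$, put $Y_i^t=\mathbf 1\{X_i\ge t\}$. The Kolmogorov complexity spectrum of the first $N$ observations is*

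$$C_N(t)=c(Y_1^t\cdots Y_N^t)\,\frac{\log N}{N}. \qquad (1)$$

*KLM is the maximum of $C_N$ over the observed values. KLO is the mean of $C_N$ over the interval between the smallest and the largest observation.*

**Definition 2**. *The limit spectrum of a stationary series is the entropy rate*

$$K(t)=\lim_{n\to\infty}\frac1n H(Y_1^t,\dots,Y_n^t). \qquad (2)$$

*We denote by $\mathcal S$ the set of limit spectra of stationary ergodic real series.*

**Remark**. The words $Y^s$ and $Y^t$ determine each other once their sum modulo 2 is known. Hence

$$|K(t)-K(s)|\le h\big(\mathbb P(s\le X_0<t)\big),\qquad s<t. \qquad (3)$$

So $K$ is left-continuous and tends to zero at $\pm\infty$. We put $K(\pm\infty)=0$.

### 2.2 Preliminaries

We use three standard facts [11,12].

**(E1)** Let $Y$ be a stationary ergodic binary process with entropy rate $\eta$. If $\gamma>\eta$, there are sets $W_n$ of at most $2^{\gamma n}$ words such that, almost surely, $Y_1\cdots Y_n\in W_n$ for all large $n$. If $\gamma<\eta$, then for any sets of this size, almost surely, $Y_1\cdots Y_n\notin W_n$ for all large $n$. Both statements follow from the Shannon–McMillan–Breiman theorem.

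**(E2)** Conditioning on a jointly stationary system of zero entropy, such as a rotation of a compact group, does not change the entropy rate.

**(E3)** The entropy rate of a finite-valued function of a stationary process is the average of its entropy rates under the ergodic components.

### 2.3 Uniform convergence

**Theorem 1**. *For every stationary ergodic real series, $\sup_t|C_N(t)-K(t)|\to0$ almost surely.*

*Proof.* Fix $\epsilon>0$ and an upper half-line $D$ (open, closed, empty or all of $\mathbb R$). Let $\eta$ be the entropy rate of $Y_i=\mathbf 1\{X_i\in D\}$. We claim that there is $r>0$ such that, almost surely for large $N$, every word $y$ within Hamming distance $rN$ of $Y_1\cdots Y_N$ satisfies

$$|c(y)\log N/N-\eta|\le4\epsilon. \qquad (4)$$

For the upper bound, choose a finite-order Markov law $Q$ with positive transition probabilities and cross-entropy rate below $\eta+\epsilon$. One changed symbol alters $\log Q$ by a bounded amount. By the ergodic theorem, $-\log Q(y)\le(\eta+2\epsilon)N$ for large $N$ if $r$ is small.

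Cutting $y$ into its $c$ phrases alters the total log-probability by $O(c)$. No word occurs more than twice as a phrase, and $Z=\sum_wQ(w)2^{-\epsilon|w|}$ is finite. By the inequality of arithmetic and geometric means, the product of $Q(w)2^{-\epsilon|w|}$ over the phrases is at most $(2Z/c)^c$. Thus $c\log c\le(\eta+3\epsilon)N+O(c)$. This forces $c=O(N/\log N)$, so $c\log(N/c)=o(N)$, and the upper bound follows.

For the lower bound, note that a word is determined by its cut points, one source position per phrase and one final symbol per phrase. So at most $2^{(\eta-\epsilon)N+o(N)}$ words have $c(y)\le(\eta-\epsilon)N/\log N$. Their Hamming neighbourhood is larger by a factor at most $2^{Nh(r)}$. Take $r<1/2$ with $h(r)<\epsilon/2$ and apply (E1). This proves (4).

The half-lines form a compact space under the pseudometric $\mathbb P(X_0\in D\triangle D')$. Cover it by finitely many balls with centres $D$ and radii $r(D)/2$. By the Glivenko–Cantelli theorem for ergodic sequences, almost surely for large $N$, every word $Y_1^t\cdots Y_N^t$ is within distance $r(D)N$ of the word of its centre $D$. By the argument for (3), the two entropy rates differ by at most $\epsilon$. Hence $\sup_t|C_N(t)-K(t)|\le5\epsilon$ for large $N$. ∎

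**Corollary 1**. *Almost surely, KLM tends to $\sup K$. If $X_0$ has finite essential bounds $a<b$, then KLO tends to $(b-a)^{-1}\int_a^bK$. If $X_0$ is unbounded, then KLO tends to zero.*

*Proof.* The observed thresholds produce every word $Y^t$ except the all-zero word, whose normalized complexity tends to zero. This gives the first statement. The second is immediate. In the third, the observed range grows without bound while $K$ vanishes at infinity. ∎

## 3. The possible shapes of the spectrum

### 3.1 The logarithmic variation

**Definition 3**. *For $a,b\ge0$ put $\psi(a,a)=0$ and otherwise*

$$\psi(a,b)=\frac{|a-b|}{1+\ln\big(\max(a,b)/|a-b|\big)}. \qquad (5)$$

*The logarithmic variation of $K\ge0$ is*

$$V(K)=\sup_{t_0<\dots<t_k}\ \sum_{j=1}^k\psi\big(K(t_{j-1}),K(t_j)\big). \qquad (6)$$

**Remark**. A rise from zero to height $M$ costs $M$, whereas a small ripple $\delta$ at height $M$ costs only about $\delta/\ln(M/\delta)$. The function $\psi$ is continuous, and $V(\lambda K)=\lambda V(K)$ for $\lambda>0$. The definition is a height-dependent version of the Wiener–Young variation [13].

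**Theorem 2**. *Let $K:\mathbb R\to[0,\infty)$ be left-continuous and tend to zero at $\pm\infty$.*

*(i) If $K$ is the limit spectrum of a stationary series, then $V(K)\le2^7$.*

*(ii) If $V(K)\le2^{-25}$, then $K\in\mathcal S$.*

*Consequently, a positive multiple of $K$ belongs to $\mathcal S$ if and only if $V(K)<\infty$.*

We prove (i) in Section 3.2 and (ii) in Sections 3.3–3.7. Throughout we use the function

$$\varphi(x)=x\,(1+\ln(1/x))\quad(0<x\le1),\qquad\varphi(0)=0,\qquad\varphi(x)=1\quad(x\ge1).$$

It is nondecreasing and concave. Hence it is subadditive, and $M\varphi(p/M)$ is nondecreasing in $M$. For $x,y\le1$ we have $\varphi(xy)\le\varphi(x)\varphi(y)$ and $h(x)\le\frac32\varphi(x)$.

### 3.2 The necessary condition

The following inequality is obtained by passing to a Markov copy, a device familiar from non-Shannon information inequalities [14].

**Lemma 1**. *Let $-\infty\le t_0<\dots<t_k\le\infty$. Put $K_j=K(t_j)$, $p_j=\mathbb P(t_{j-1}\le X_0<t_j)$ and $P_j=p_j+\dots+p_k$. Then*

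$$\sum_{j=1}^k\big[K_j-K_{j-1}-P_j\,h(p_j/P_j)\big]^+\le K_k, \qquad (7)$$

*where $P_jh(p_j/P_j)=0$ if $P_j=0$. The same holds with the thresholds read in reverse order.*

*Proof.* Consider the $k+1$ words of length $n$ obtained at these thresholds. Let $Z_0,\dots,Z_k$ be the Markov chain whose consecutive pairs have the same laws as the consecutive pairs of these words. It is still coordinatewise nonincreasing. By the Markov property,

$$H(Z_j)-H(Z_{j-1})\le H(Z_j\mid Z_{j-1})=H(Z_j\mid Z_{j-1},Z_k)+\big[I(Z_j;Z_k)-I(Z_{j-1};Z_k)\big].$$

The bracketed terms are nonnegative and sum to at most $H(Z_k)$.

A coordinate of $Z_j$ is determined by $Z_{j-1}$ and $Z_k$ unless it is 1 in the former and 0 in the latter. This event has probability $P_j$, and given it the coordinate is 0 with probability $p_j/P_j$. So $H(Z_j\mid Z_{j-1},Z_k)\le nP_jh(p_j/P_j)$. Divide by $n$ and let $n\to\infty$. The reversed chain is also Markov, which gives the last statement. ∎

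For $k=2$ we obtain

$$K(v)\le K(u)+K(w)+\mathbb P(u\le X_0<w),\qquad u<v<w. \qquad (8)$$

*Proof of Theorem 2(i).* Add $\pm\infty$ to a given partition, so that $K_0=K_k=0$ and $\sum p_j=1$. Put $\tau_0=0$ and $s_r=K_{\tau_r}$. Let $\tau_{r+1}$ be the first $j>\tau_r$ with $K_j\notin[s_r/4,4s_r]$, and stop when there is none. The sequence $(s_r)$ begins and ends with zero.

*Step 1: the sum of the $s_r$.* At a local maximum of $(s_r)$ both neighbours are below $s_r/4$. By (8), $s_r$ is then at most twice the probability between the two neighbouring thresholds. These intervals are disjoint, so the local maxima sum to at most 2. The other terms decrease at least geometrically, with ratio $1/4$, on each side of a local maximum. Therefore $\sum s_r\le2(1+\frac23)=\frac{10}3$.

The step $j=\tau_{r+1}$ contributes at most $4s_r+s_{r+1}$ to (6). All such steps together contribute at most $50/3$.

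*Step 2: the steps with $\tau_r<j<\tau_{r+1}$.* We may assume $s=s_r>0$. Let $q_r$ be the total probability of these steps. Divide them greedily into consecutive groups, each having total probability at most $s$ or consisting of one step. Two consecutive groups have probability above $s$, so there are at most $1+2q_r/s$ groups.

Put $\delta_j=|K_j-K_{j-1}|$. In each group there are numbers $e_j\ge0$ with

$$\delta_j\le e_j+\tfrac32\,s\,\varphi(p_j/s),\qquad\sum_je_j\le8s.$$

For a single step take $e_j=\delta_j$. For the other groups apply Lemma 1 in both directions.

We claim that $\psi(K_{j-1},K_j)\le2e_j+20p_j$. This is clear if $\delta_j\le2e_j$. Otherwise $0<p_j\le s$ and $\delta_j\le3p_j(1+\ln(s/p_j))$. Put $x=\delta_j/p_j$ and $\lambda=\ln(\max(K_{j-1},K_j)/\delta_j)\ge0$. Since $\max(K_{j-1},K_j)\ge s/4$ and $\ln x\le x/6+\ln6-1$,

$$x\le3(1+\ln4+\lambda+\ln x)\le3\ln24+3\lambda+x/2.$$

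Hence $x\le20(1+\lambda)$, which proves the claim.

These steps thus contribute at most $16s_r+52q_r$. The whole sum in (6) is at most $50/3+160/3+52=122$. ∎

### 3.3 Operations on spectra

**Lemma 2**.

*(a) Let $K\in\mathcal S$, and let $F$ be nondecreasing and left-continuous on a bounded interval $(a,b]$. Then $(K\circ F)\mathbf 1_{(a,b]}\in\mathcal S$.*

*(b) If $K_i\in\mathcal S$, $\theta_i\ge0$ and $\sum_{i\ge1}\theta_i\le1$, then $\sum\theta_iK_i\in\mathcal S$.*

*(c) A left-continuous function $K\ge0$ with bounded support and total variation at most 2 belongs to $\mathcal S$.*

*Proof.* (a) Put $X_i'=\sup(\{a\}\cup\{t\in(a,b]:F(t)\le X_i\})$. For $t\in(a,b]$ we have $X_i'\ge t$ exactly when $X_i\ge F(t)$. Other thresholds give constant words.

(b) By adding a constant series we may assume $\sum\theta_i=1$. Divide the circle into arcs of lengths $\theta_i$. Let $\omega$ be uniform on the circle and $\alpha$ irrational. Take independent ergodic series with spectra $K_i$, and write the $i$-th series, in order, at the times $n$ for which $\omega+n\alpha$ lies in the $i$-th arc. The result is stationary. By (E2) and dominated convergence its spectrum is $K=\sum\theta_iK_i$.

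It remains to obtain ergodicity. Fix a rational $t$ and $\epsilon>0$, and choose finitely many arcs of total length above $1-\epsilon$. A thresholded word of length $n$ is specified by three pieces of data:

- the itinerary through these arcs, for which there are $O(n)$ possibilities;
- the words of the corresponding series;
- the remaining symbols, at most $2\epsilon n$ in number for large $n$.

By (E1), the word almost surely lies, for all large $n$, in a fixed set of size $2^{n(K(t)+O(\epsilon))}$. This property passes to almost every ergodic component, whose spectrum at $t$ is therefore at most $K(t)$. By (E3) equality holds for almost every component. One component works for all rational $t$, and then for all $t$ by left-continuity.

(c) Write $K=F_1-F_2$, where $F_1,F_2$ are the positive and negative variation functions. They are left-continuous and increase from 0 to a common value $\tau\le1$. For $0\le y<\tau$ put $a_l(y)=\max\{t:F_l(t)\le y\}$, and for $y\ge\tau$ put $a_1(y)=a_2(y)=0$. Then $a_1\le a_2$, and $a_1(y)<t\le a_2(y)$ exactly when $F_2(t)\le y<F_1(t)$.

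Let $y_i=\omega+i\alpha \bmod 1$, and choose $X_i=a_1(y_i)$ or $a_2(y_i)$ by independent fair coins. This series is ergodic. Given $\omega$, the symbol $Y_i^t$ is a fair bit at a set of times of density $K(t)$ and is deterministic at all other times. Now use (E2). ∎

### 3.4 Nested ranking

Part (b) divides the available time among its components. To reach every function of finite logarithmic variation, we need the same observations to serve infinitely many amplitude scales. The next construction does this. It is related to Owen's nested scrambling of digits [15].

**Definition 4**. *For a random ordering of $B$ objects, let $A_c$ be the set of the first $c$ objects. The profile of the ordering is the vector $(H(A_c))_{c=0}^B$. We denote by $\mathcal G_B$ the convex hull of all profiles.*

**Lemma 3**. *Let $N_0=1$ and $N_m=B_mN_{m-1}$, with integers $B_m\ge2$. For $m\ge1$ let $G_m:[0,1]\to\mathbb R$ be linear between consecutive multiples of $1/N_m$. Suppose that for each $0\le j<N_{m-1}$,*

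$$\Big(N_m\,G_m\big((jB_m+c)/N_m\big)\Big)_{c=0}^{B_m}\in\mathcal G_{B_m}. \qquad (9)$$

*Then $\sum_mG_m$, extended by zero, belongs to $\mathcal S$.*

*Proof.* *Construction.* Divide the time axis into nested blocks of lengths $N_m$, with phases given by a uniform point of the odometer $\varprojlim\mathbb Z/N_m\mathbb Z$. Take independent uniform points $\omega_m$ of the circle, and numbers $\alpha_m$ such that $1,\alpha_1,\alpha_2,\dots$ are rationally independent. The odometer and the rotations by the $\alpha_m$ together form an ergodic group rotation, which we call the base.

We rank the times in each level-$m$ block by $0,\dots,N_m-1$, starting with rank 0 at level 0. Suppose that the $B_m$ sub-blocks of a level-$m$ block have been ranked. For each $j$, order the sub-blocks by a fresh random ordering. In that order, give their times of rank $j$ the new ranks $jB_m,\dots,jB_m+B_m-1$.

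The law of this ordering is selected as follows. The vector (9) is a finite convex combination of profiles. Represent the weights by arcs of the circle, and use the law whose arc contains $\omega_m+i_0\alpha_m$, where $i_0$ is the first time of the block. Given the base, all orderings are independent.

Let $R_m(i)$ be the rank of time $i$ at level $m$. The limit $X_i=\lim R_m(i)/N_m$ exists, and $0\le X_i-R_m(i)/N_m\le1/N_m$. The series $X$ is stationary, with uniform marginal on $[0,1]$.

*Ergodicity.* Given the base, $R_m$ consists of independent blocks. So the time average of a function of finitely many of its coordinates differs from the time average of its conditional expectation by a term whose variance tends to zero. The latter average converges to a constant, because the base is ergodic. Hence $R_m$ is ergodic, and so is the uniform limit $X$.

*Entropy.* Let $E_m(r)$ be the conditional entropy, given the base, of the set of times of rank below $r$ in a level-$m$ block. Take $r=jB_m+c$. This set contains $j+1$ times from each sub-block in $A_c$, and $j$ times from each other sub-block. It therefore determines $A_c$.

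Given the base, $A_c$ is independent of the rankings inside the sub-blocks. Its law is selected by $\omega_m$, whereas their laws are selected by $\omega_1,\dots,\omega_{m-1}$. The chain rule, averaged over these independent variables, gives

$$E_m(r)=N_mG_m(r/N_m)+c\,E_{m-1}(j+1)+(B_m-c)\,E_{m-1}(j).$$

After division by $N_m$, the last two terms are the linear interpolation of $E_{m-1}/N_{m-1}$. By induction, $E_m(r)/N_m=\sum_{l\le m}G_l(r/N_m)$.

For $t=r/N_m$, almost surely $X_i<t$ exactly when $R_m(i)<r$. Also $G_l(t)=0$ for $l>m$. By (E2), $K(t)=\sum_lG_l(t)$ at all such points. The function $K$ is continuous by (3), and the series converges uniformly because $0\le G_l\le1/N_{l-1}$. So the equality holds on $[0,1]$. ∎

### 3.5 Profiles with steep slopes

We write $\Delta y(c)=y(c+1)-y(c)$.

**Lemma 4**. *Let $\ell\ge20$, and let $B$ be an integer with $x=B2^{-\ell}\ge4$. There is a vector $b$, with $b(0)=b(B)=0$ and $|\Delta b|\le1$, such that $b+y\in\mathcal G_B$ for every $y$ satisfying*

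$$y=0\ \text{ outside }[B/8,\,7B/8],\qquad|y|\le x/100,\qquad|\Delta y|\le\ell/200. \qquad (10)$$

*Proof.* Put $w=2\lfloor B/32\rfloor$ and $A=\lfloor x\rfloor$. Then $B/17\le w\le B/16$, $A\ge\max(4,3x/4)$ and $A\le17\cdot2^{-\ell}w$.

*Step 1: orderings of pairs.* Take $w$ pairs, each with a designated first member, and arrange the pairs in uniformly random order. Fix an integer path $S(0)=0,\dots,S(2w)=w$, with increments 0 or 1 and $S(c)\ge c/2$. Put $E=c-S$. When $S$ increases, list the first member of the next untouched pair. When $E$ increases, list the second member of the earliest incomplete pair. The entropy after $c$ steps is

$$\Gamma(S,E)=\log\frac{w!}{E!\,(S-E)!\,(w-S)!}.$$

Let $\Gamma_c$ be the linear interpolation of $S\mapsto\Gamma(S,c-S)$. Let $\nu$ be a real path from 0 to $w$, with increments in $[0,1]$ and $\nu(c)\ge\lceil c/2\rceil$. Averaging over the paths $S=\lfloor\nu+\xi\rfloor$, with $\xi$ uniform in $[0,1)$, shows that $(\Gamma_c(\nu(c)))_c\in\mathcal G_{2w}$.

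*Step 2: a reference path.* Put $\nu_0(c)=\min(c,\,c/2+A,\,w)$ and $b_0(c)=\Gamma_c(\nu_0(c))$. Then $0\le b_0\le w\log3$. In the central range $w/2\le c\le3w/2$ we have $\nu_0(c)=c/2+A$.

If $w/5\le E<S\le4w/5$ and $S-E\le8A$, then

$$\Gamma(S+1,E)-\Gamma(S,E)=\log\frac{w-S}{S-E+1}\ge\log\frac w{45A}\ge\frac\ell2,$$

$$\Gamma(S,E+1)-\Gamma(S,E)=\log\frac{S-E}{E+1}\le\log\frac{40A}w\le-\frac\ell2.$$

Consequently, for $c$ in the central range and $|\nu-\nu_0(c)|\le A-1$, the function $\Gamma_c$ has slope at least $\ell$, and

$$\Gamma_{c+1}(\nu)\le\Gamma_c(\nu)-\ell/2,\qquad\Gamma_{c+1}(\nu+1)\ge\Gamma_c(\nu)+\ell/2. \qquad (11)$$

For even $c$, with $S=c/2+A$ and $E=c/2-A$, the next two increments of $b_0$ are

$$\frac12\log\frac{w-S}{E+1}\ \mp\ \frac12\log\frac{2A+1}{2A}.$$

So $|\Delta b_0|\le2$ in the central range.

*Step 3: perturbations.* Let $z$ vanish outside the interior of the central range, with $|z|\le A$ and $|\Delta z|\le\ell/4$. In the central range solve $\Gamma_c(\nu(c))=b_0(c)+z(c)$ with $|\nu(c)-\nu_0(c)|\le A/\ell$. Elsewhere put $\nu=\nu_0$.

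In the central range $|\Delta(b_0+z)|\le\ell/2$. So (11) and the monotonicity of $\Gamma_{c+1}$ give $\nu(c)\le\nu(c+1)\le\nu(c)+1$. Also $\nu(c)\ge\lceil c/2\rceil$. By Step 1, $b_0+z\in\mathcal G_{2w}$.

*Step 4: averaging over positions.* Place these $2w$ steps inside $B$ steps at an offset $o\in\{0,\dots,B-2w\}$, and list the other objects deterministically. There are $n=B-2w+1$ offsets. Put $\chi(c)=(1-2|c-w|/w)^+$, so that $\sum_c\chi(c)=w/2$. At offset $o$ use

$$z_o(c)=\frac{2n}w\,\chi(c)\,y(c+o).$$

Since $2n/w\le34$, the bounds (10) give $|z_o|\le A$ and $|\Delta z_o|\le34\,(\ell/200+x/(50w))\le\ell/4$.

For $c\in[B/8,7B/8]$, every $o$ with $\chi(c-o)\ne0$ is an allowed offset. The average of the resulting vectors is therefore $b+y$, where $b(c)=n^{-1}\sum_ob_0(c-o)$ and $b_0$ is extended by zero. The sum for $\Delta b$ telescopes, so $|\Delta b|\le w\log3/n\le1$. ∎

### 3.6 Spectra close to a constant

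**Lemma 5**. *Let $\varepsilon=1/12800$. If $g:\mathbb R\to[-1,1]$ satisfies $|g(u)-g(v)|\le\varphi(|u-v|)$, then*

$$\tfrac1{11}(1+\varepsilon g)\,\mathbf 1_{(1/2,1]}\in\mathcal S. \qquad (12)$$

*Proof.* We split $g$ into Lipschitz pieces at separated scales, as is usual in approximation theory, and realize the pieces by Lemmas 3 and 4. We write $\|f\|$ for the supremum norm and $\operatorname{osc}(f,a)=\sup_{|u-v|\le a}|f(u)-f(v)|$.

*Step 1: scales.* Put $n_m=3^{10^4\cdot8^m}$ and $T_m=\log n_m$ for $m\ge0$. For $m\ge2$ apply Lemma 4 with

$$B=n_m/n_{m-2},\qquad\ell=T_m/16,\qquad\text{so that}\quad x=n_m\,n_{m-1}^{-5/8}.$$

For $\sigma\in\{0,\frac12\}$ let $b_{m,\sigma}$ be the piecewise linear function of period $1/n_{m-2}$ that equals $b(c)/n_m$ at $\sigma+c/n_m$, for $0\le c\le B$. It is 1-Lipschitz and bounded by $1/(2n_{m-2})$.

Put $\beta=\sum_{m\ge2}\sum_\sigma b_{m,\sigma}$ and $f=\varepsilon g-\beta$. Then $\|f\|\le1$, and for $m\ge1$,

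$$n_m\operatorname{osc}(f,1/n_m)\le\varepsilon(1+\ln n_m)+2m+3\le2\varepsilon T_m. \qquad (13)$$

*Step 2: decomposition.* Let $\rho(u)$ be $4(\operatorname{dist}(u,\mathbb Z)-1/8)$, truncated to $[0,1]$. Then $\rho(u)+\rho(u+\frac12)=1$. Put $\rho_{m,\sigma}(u)=\rho(n_{m-2}(u-\sigma))$. Since $n_{m-2}$ is odd, $\rho_{m,0}+\rho_{m,1/2}=1$.

Let $y_1$ be the linear interpolation of $f$ on the grid $\mathbb Z/n_1$, and put $r_1=f-y_1$. For $m\ge2$ let $y_{m,\sigma}$ be the linear interpolation of $\rho_{m,\sigma}r_{m-1}$ on the grid $\sigma+\mathbb Z/n_m$. Put

$$y_m=y_{m,0}+y_{m,1/2},\qquad r_m=r_{m-1}-y_m.$$

We claim that

$$\operatorname{Lip}(y_m)\le8\varepsilon T_m,\qquad\|r_m\|\le8\varepsilon T_m/n_m. \qquad (14)$$

For $m=1$ this follows from (13), which even gives $\operatorname{Lip}(y_1)\le2\varepsilon T_1<20$. Suppose that it holds below $m$. Since $\sum_{j<m}T_j\le T_m/7$,

$$n_m\operatorname{osc}(\rho_{m,\sigma}r_{m-1},1/n_m)\le2\varepsilon T_m+\sum_{j<m}8\varepsilon T_j+4n_{m-2}\|r_{m-1}\|\le4\varepsilon T_m.$$

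So $\operatorname{Lip}(y_{m,\sigma})\le4\varepsilon T_m$, and each of the two interpolation errors is at most $4\varepsilon T_m/n_m$. This proves (14). In particular $f=\sum_{m\ge1}y_m$.

*Step 3: realization.* Let $m\ge2$. On each interval between consecutive points of $\sigma+\mathbb Z/n_{m-2}$, the grid values of $n_my_{m,\sigma}$ satisfy (10):

- the support condition follows from the choice of $\rho$;
- the increments are at most $4\varepsilon T_m=\ell/200$;
- the values are at most $8\varepsilon T_{m-1}n_m/n_{m-1}$, which is at most $x/100$ because $T_{m-1}/16\le n_{m-1}^{3/8}$.

Apply Lemma 3 with the block lengths $1,n_0,n_2,n_4,\dots$ and with the block lengths $1,n_1,n_3,\dots$, using a deterministic ordering at the first level. Do this for both values of $\sigma$. Translate by $\sigma$ and restrict to $(\frac12,1]$ by Lemma 2(a). We obtain four members of $\mathcal S$, equal on $(\frac12,1]$ to the sums of $b_{m,\sigma}+y_{m,\sigma}$ over even and over odd $m\ge2$. Their total there is

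$$\beta+f-y_1=\varepsilon g-y_1.$$

Finally, $R=(1+y_1)\mathbf 1_{(1/2,1]}$ is nonnegative and has total variation at most $2+10+2=14$. So $R/7\in\mathcal S$ by Lemma 2(c). Combine the four spectra, each with weight $1/11$, and $R/7$, with weight $7/11$. Lemma 2(b) gives (12). ∎

### 3.7 The sufficient condition

*Proof of Theorem 2(ii).* Put $V=V(K)$, and assume $V>0$. Letting $s\to-\infty$ in $\psi(K(s),K(t))\le V$ shows that $K\le V$.

*Step 1: a change of variable.* Let $F(t)$ be the supremum, over $s<t$, of the logarithmic variation of $K$ on $(-\infty,s]$. Then $F$ is nondecreasing and left-continuous, with range $U\subset[0,V]$. By concatenating partitions and using the left-continuity of $K$, we get

$$\psi(K(s),K(t))\le F(t)-F(s),\qquad s<t.$$

Hence $K=\kappa\circ F$ for a function $\kappa$ on $U$.

Suppose that $\psi(a,b)\le p$ and $M=\max(a,b)>0$. Then $|a-b|\le M\varphi(p/M)$. Indeed, this is clear if $|a-b|\le p$, and otherwise $|a-b|\le p(1+\ln(M/p))$. It follows that

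$$|\kappa(u)-\kappa(v)|\le M\varphi(|u-v|/M)\quad\text{whenever }M\ge\kappa(u),\kappa(v),\ M>0. \qquad (15)$$

*Step 2: a Whitney-type covering.* Put $\gamma=2^{-19}$, so that $\varphi(\gamma)\le\varepsilon/2$. For a dyadic interval $I=(j2^{-r},(j+1)2^{-r}]$ that meets $U$, put $M_I=\sup_{I\cap U}\kappa$. Call $I$ good if $|I|\le\gamma M_I$.

Good intervals have length at most $\gamma V$. The maximal good intervals are therefore disjoint and cover $\{\kappa>0\}$. The parent of a maximal good interval is not good, so $M_I\le2|I|/\gamma$. Summing over the maximal good intervals gives

$$\sum_IM_I\le\frac2\gamma(1+2\gamma)V\le\frac{3V}\gamma. \qquad (16)$$

*Step 3: assembling the pieces.* Let $I$ be a maximal good interval, and let $L$ be the increasing affine map of $I$ onto $(\frac12,1]$. For $u,v\in I\cap U$, (15) gives

$$\frac{|\kappa(u)-\kappa(v)|}{M_I}\le\varphi(\gamma)\,\varphi\Big(\frac{|u-v|}{|I|}\Big)\le\varepsilon\,\varphi(|Lu-Lv|).$$

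So the function $g(Lu)=(\kappa(u)/M_I-1)/\varepsilon$ has modulus of continuity $\varphi$ and takes values in $[-1,0]$. Extend it to $\mathbb R$ by McShane's formula $\inf_v[g(v)+\varphi(|u-v|)]$ [16], and truncate it to $[-1,1]$. Lemma 5 then applies.

The set $J_I=F^{-1}(I)$ is bounded, because $K\ge M_I/2$ on it. By the left-continuity of $F$ it has the form $(a,b]$. Lemma 2(a), applied with the map $L\circ F$, gives

$$\frac{K\,\mathbf 1_{J_I}}{11M_I}\in\mathcal S.$$

The function $K$ is the sum of these spectra with the weights $11M_I$. By (16) the weights total at most $33\cdot2^{19}V<1$. Lemma 2(b) completes the proof. ∎

**Remark**. If $K$ vanishes outside $(0,1]$, then by Lemma 2(a) the series can be chosen with values in $[0,1]$.

## 4. Application to different classes of time series

### 4.1 Independent observations

For independent, identically distributed observations, $K(t)=h(\mathbb P(X_0\ge t))$. With a continuous marginal this is a single peak of height 1 at the median. This accounts for the bell-shaped curves obtained in [1] for random signals.

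Corollary 1 shows, however, that the KLO of Gaussian white noise tends to zero, although its KLM tends to 1. For unbounded signals, KLO values therefore depend essentially on the length of the record.

### 4.2 Series with separated amplitude regimes

For spectra made of separated peaks, the admissible heights can be found exactly.

**Corollary 2**. *Let $z_0<\dots<z_k$. Let $K\ge0$ be left-continuous and vanish at every $z_j$ and outside $[z_0,z_k]$. Suppose that $K$ is unimodal on $[z_{j-1},z_j]$ with supremum $M_j$. Then $K\in\mathcal S$ if and only if $\sum_jM_j\le1$.*

*Proof.* If $K\in\mathcal S$, then (8) gives $M_j\le\mathbb P(z_{j-1}\le X_0<z_j)$. Conversely, $K$ has total variation $2\sum M_j$, and Lemma 2(c) applies. ∎

Any finite number of peaks can thus occur. On the other hand, no positive multiple of a curve with infinitely many separated peaks of heights $1,\frac12,\frac13,\dots$ is a spectrum.

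### 4.3 The highest value and the median

The maximum at the median, observed in [1] for stock returns, is not a general law. The possible discrepancy has a sharp bound.

**Corollary 3**. *If a stationary ergodic series has a continuous marginal with median $m$, then $\sup K\le K(m)+\frac12$. The constant $\frac12$ is attained.*

*Proof.* Apply (8) to the triples $(-\infty,t,m)$ and $(m,t,\infty)$.

For equality, take independent observations that are alternately uniform on $[0,\frac12]$ and on $[\frac12,1]$, with a random phase. This series is stationary and ergodic. By (E2), $K(t)=\frac12h(2t)$ on $[0,\frac12]$ and $K(t)=\frac12h(2t-1)$ on $[\frac12,1]$. Thus $K(\frac12)=0$ and $\sup K=\frac12$. ∎

In this example the mean equals the median. By Theorem 1, the usual complexity at the sample mean tends to zero while KLM tends to $\frac12$. This confirms rigorously that KLM can detect randomness which the mean threshold misses entirely.

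### 4.4 Irregular spectra

The Takagi function $T(u)=\sum_{j\ge0}2^{-j}\operatorname{dist}(2^ju,\mathbb Z)$ is continuous and nowhere differentiable [17]. It satisfies

$$|T(u)-T(v)|\le\sum_{j\ge0}\min(|u-v|,2^{-j-1})\le2\varphi(|u-v|).$$

Lemma 5 with $g=T/2$ gives an ergodic series whose spectrum is continuous and nowhere differentiable on $(\frac12,1)$. This spectrum has infinite total variation on every subinterval. Hence $V$ cannot be replaced by the ordinary variation in Theorem 2.

## 5. Concluding remarks

For every stationary ergodic series, the Kolmogorov complexity spectrum converges uniformly to an entropy-rate function. Among nonnegative left-continuous curves that vanish at infinity, those that arise up to a constant factor are exactly the curves of finite logarithmic variation. The necessary condition comes from an entropy inequality for nested binary words. The sufficient condition comes from a ranking construction in which the same observations serve infinitely many amplitude scales.

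The constants $2^7$ and $2^{-25}$ have not been optimized. For a general shape, Theorem 2 determines the largest admissible height only up to a universal factor, while Corollary 2 determines it exactly for separated peaks. The realizing series are ergodic, but we do not claim that they are mixing. The results are asymptotic and give no error bounds for a record of fixed length.

## References

[1] D.T. Mihailović, G. Mimić, E. Nikolić-Đorić, I. Arsenić, Novel measures based on the Kolmogorov complexity for use in complex system behavior studies and time series analysis, Open Phys. 13 (2015); arXiv:1310.1304.

[2] A. Lempel, J. Ziv, On the complexity of finite sequences, IEEE Trans. Inform. Theory 22 (1976) 75–81.

[3] Analysis of daily streamflow complexity by Kolmogorov measures and Lyapunov exponent, arXiv:1809.08633.

[4] Complexity and chaotic behavior of the U.S. rivers and estimation of their prediction horizon, arXiv:2301.11983.

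[5] Complexity measures and occurrence of the breaking point in the neutron and gamma-rays time series measured with organic scintillators, arXiv:2103.08038.

[6] J. Ziv, Coding theorems for individual sequences, IEEE Trans. Inform. Theory 24 (1978) 405–412.

[7] D.S. Ornstein, B. Weiss, Entropy and data compression schemes, IEEE Trans. Inform. Theory 39 (1993) 78–83.

[8] E. Aragón-Pérez et al., Revisiting entropy and entropy-related magnitudes of a symbolic sequence and their estimation, arXiv:2610.35121.

[9] E.M. Bollt, T. Stanford, Y.-C. Lai, K. Życzkowski, Validity of threshold-crossing analysis of symbolic dynamics from chaotic time series, Phys. Rev. Lett. 85 (2000) 3524.

[10] R. Steuer, L. Molgedey, W. Ebeling, M.A. Jiménez-Montaño, Entropy and optimal partition for data analysis, Eur. Phys. J. B 19 (2001) 265–269.

[11] P.C. Shields, The Ergodic Theory of Discrete Sample Paths, American Mathematical Society, 1996.

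[12] T. Downarowicz, Entropy in Dynamical Systems, Cambridge University Press, 2011.

[13] L.C. Young, Sur une généralisation de la notion de variation de puissance p-ième bornée au sens de M. Wiener, et sur la convergence des séries de Fourier, C. R. Acad. Sci. Paris 204 (1937) 470–472.

[14] Z. Zhang, R.W. Yeung, On characterization of entropy function via information inequalities, IEEE Trans. Inform. Theory 44 (1998) 1440–1452.

[15] A.B. Owen, Randomly permuted (t,m,s)-nets and (t,s)-sequences, in: Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing, Springer, 1995, 299–317.

[16] E.J. McShane, Extension of range of functions, Bull. Amer. Math. Soc. 40 (1934) 837–842.

[17] P.C. Allaart, K. Kawamura, The Takagi function: a survey, Real Anal. Exchange 37 (2011/12) 1–54.
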